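\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\cont}{\mathfrak c}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CO}{\mathcal O}
\newcommand{\CV}{\mathcal V}

\begin{document}

\title[Collectionwise normal meta-Lindel\"of spaces]{Countably
paracompact, collectionwise normal, meta-Lindel\"of spaces need not
be paracompact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54D20, 54D15, 54G20, 54C65}
\keywords{Meta-Lindel\"of space, collectionwise normality, weakly
$\theta$-refinable space, elementary submodel, continuous selection}

\begin{abstract}
We construct in ZFC a perfectly normal, hereditarily collectionwise
normal, hereditarily meta-Lindel\"of space which is not paracompact.
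Thus the Michael--Nagami theorem does not extend from point-finite to
point-countable covers even for countably paracompact spaces. A second
nonparacompact example is collectionwise normal, countably paracompact
and weakly $\sigma$-metacompact, hence also weakly $\theta$-refinable.
The first space has a nonnormal product with a Corson compactum, and
the convex-valued selection theorem fails for its maps into a weakly
Lindel\"of determined Banach space.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Michael \cite{Mi} and Nagami \cite{Na}, a
collectionwise normal space is paracompact provided that each of its
open covers has a point-finite open refinement. Two standard
weakenings of this covering property are the meta-Lindel\"of property
and weak $\theta$-refinability (see \cite{Bu}), and neither of them
suffices. A meta-Lindel\"of counterexample was found by Rudin \cite{R}
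under $\diamondsuit^{++}$, and Balogh \cite{B3} constructed in ZFC one
which is hereditarily collectionwise normal and hereditarily
meta-Lindel\"of. Weakly $\theta$-refinable counterexamples are due to
de Caux \cite{dC} under $\clubsuit$ and to Nyikos \cite{Ny} in ZFC.

All these examples are Dowker spaces: paracompactness fails in them
already for a countable cover. This leaves the question whether every
collectionwise normal, \emph{countably paracompact}, meta-Lindel\"of
space is paracompact. To our knowledge the question is due to D.~Burke
(see \cite{B3}), and no counterexample was known even under additional
axioms. The normal metacompact examples of Michael \cite{Mi} are not
collectionwise normal, while Pol's perfectly normal, collectionwise
normal, nonparacompact space \cite{P} is not meta-Lindel\"of.

We answer the question negatively in ZFC. The space of Theorem
\ref{t:perfect} has both hereditary properties of Balogh's example,
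and it is perfectly normal; in fact each of its subsets is a
$G_\delta$-set. Theorem \ref{t:discrete} settles the corresponding
question for weakly $\theta$-refinable spaces, by an example which is
meta-Lindel\"of as well. The first space also gives counterexamples
concerning products and continuous selections (Theorem \ref{t:sel}).

The framework is that of Balogh \cite{B1,B2,B3}, which goes back to
ideas of Rudin (see \cite{Ku} for an exposition). From it we take the
refinement of a topology in $2^{\cont}$ steps directed by countable
instructions attached to the points, the use of complete
neighborhoods, and the reflection of neighborhoods in countable
elementary submodels. The difference is that we refine all countable
open covers, so that nonparacompactness needs another witness. This
will be a point which avoids all those members of a certain cover that
belong to a given submodel, although its piece in any open partition
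from the submodel belongs to the submodel.

\section{Preliminaries}

A space is \emph{meta-Lindel\"of} if every open cover has a
point-countable open refinement. It is \emph{weakly $\theta$-refinable}
if every open cover has an open refinement $\bigcup_{n<\omega}\CV_n$
such that each point lies in at least one, but only finitely many,
members of some $\CV_n$. Refinements are always required to cover the
space. We use the fact that every open cover of a paracompact Hausdorff
space, in particular of a metric space, has a $\sigma$-discrete open
refinement.

Put $\cont=2^\omega$ and $\lambda=2^{\cont}$. Then
$\lambda^{\cont}=\lambda$ and $\operatorname{cf}\lambda>\cont$. Both
examples have the underlying set $X=\cont$.

By a \emph{model} we mean a countable elementary submodel $M$ of
$H(\vartheta)$, where $\vartheta$ is a sufficiently large regular
cardinal, which contains all the data fixed in the construction of the
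space under consideration. Finite subsets of $M$ belong to $M$, and
countable elements of $M$ are subsets of $M$.

The next lemma is a form of the Engelking--Kar{\l}owicz theorem
\cite{EK}.

\begin{lem}\label{l:data}
Let $\pi\colon X\to T$ be a map all of whose fibers have cardinality
$\cont$. For $t\in T$, let $\CS_t$ be a nonempty family of countable
subsets of $X$. One can assign to each $x\in X$ a function
$g_x\colon\lambda\to\cont$ and a set $S_x=S\cup\{x\}$, with
$S\in\CS_{\pi(x)}$, so that the following holds. For every $t\in T$,
every $S\in\CS_t$ and every function $g$ from a countable subset of
$\lambda$ to $\cont$, there are uncountably many $x$ with
$$\pi(x)=t,\qquad S_x=S\cup\{x\},\qquad g_x\supset g.$$
\end{lem}
\begin{proof}
Choose distinct sets $Z_\xi\subset\cont$, $\xi<\lambda$. Given a
countable $A\subset\cont$ and a function $e$ from a countable family of
subsets of $A$ to $\cont$, consider the function which sends $\xi$ to
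$e(Z_\xi\cap A)$ if this is defined, and to $0$ otherwise. These
functions form a family $\mathcal G$ of cardinality $\cont$. Countably
many sets $Z_\xi$ have distinct traces on a suitable countable $A$, so
every $g$ extends to a member of $\mathcal G$. Now make the assignment
by means of bijections between the fibers $\pi^{-1}(t)$ and the sets
$\CS_t\times\mathcal G\times\omega_1$.
\end{proof}

\section{Tasks and generic points}\label{s:tasks}

In this section we assume that every $x\in X$ is given a countable set
$S_x\subset X$ containing $x$ and a function
$g_x\colon\lambda\to\cont$. The sets
$$U_\gamma=\{x\in X\mid \gamma\in S_x\},\qquad \gamma\in X,$$
form a point-countable cover of $X$, and $\gamma\in U_\gamma$.

A \emph{task} is a sequence $\CO=(O_i)_{i<\cont}$ of subsets of $X$,
marked as being of one of the following kinds:
\begin{enumerate}
\item[(I)] $O_i=\emptyset$ for $i\ge\omega$;
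\item[(II)] $O_i\cap O_j\subset O_0$ whenever $i\ne j$;
\item[(III)] $O_i=X$ for $i<\omega$ and $O_i=\emptyset$ for
$i\ge\omega$; here a set $A\subset X$ is also part of the task.
\end{enumerate}
There are $\lambda$ tasks. Let $\CT$ be a set of tasks which contains
all tasks of kind (I) and all tasks of kind (II) that cover $X$. Fix a
list $\CO^\xi=(O^\xi_i)_{i<\cont}$, $\xi<\lambda$, of $\CT$ in which
every member occurs cofinally often.

We define sets $P^\xi_i$, $i<\cont$, by recursion on $\xi<\lambda$. For
$\xi\le\lambda$, let $\tau_\xi$ be the topology generated by the
cofinite sets, the sets $U_\gamma$, and the sets $P^\eta_i$ with
$\eta<\xi$. Call $\xi<\lambda$ \emph{active} if all $O^\xi_i$ belong to
$\tau_\xi$. If $\xi$ is not active, all $P^\xi_i$ are empty. If $\xi$
is active and its task is of kind (I) or (II), define
$h_\xi\colon\bigcup_iO^\xi_i\to\cont$ by
$$h_\xi(x)=\begin{cases}
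g_x(\xi)&\text{if }x\in O^\xi_{g_x(\xi)},\\
\min\{i\mid x\in O^\xi_i\}&\text{otherwise,}
\end{cases}$$
and put $P^\xi_i=h_\xi^{-1}(i)$. For other $\xi$ the function $h_\xi$
is nowhere defined. If the task is of kind (III), with the set $A$, put
$$P^\xi_i=A\cup\{x\mid i\le g_x(\xi)<\omega\}\quad\text{for }i<\omega,$$
and $P^\xi_i=\emptyset$ for $i\ge\omega$. Thus, for every active $\xi$,
\begin{equation}\label{f:obey}
\{x\in O^\xi_i\mid g_x(\xi)=i\}\subset P^\xi_i\subset O^\xi_i.
\end{equation}
From now on $X$ carries the $T_1$-topology $\tau_\lambda$.

\begin{prop}\label{p:basic}
The space $X$ is collectionwise normal, and each of its subspaces is
normal, countably paracompact and meta-Lindel\"of. If $\CT$ is the set
of all tasks, then $X$ is hereditarily collectionwise normal and every
subset of $X$ is a $G_\delta$-set.
\end{prop}
\begin{proof}
Every open set is a union of at most $\cont$ finite intersections of
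subbasic sets. Since $\operatorname{cf}\lambda>\cont$, every task from
$\CT$ which consists of open sets occurs at an active stage.

Let $Y\subset X$. Given an open cover of $Y$, choose for each $y\in Y$
a member $W_y$ containing $y$. The sets $W_y\cap U_y$ form a
point-countable open refinement. A countable open cover of $Y$ is the
trace of a task $\CO^\xi$ of kind (I) with $\xi$ active, and the sets
$P^\xi_i\cap Y$ form a disjoint open shrinking of it. Hence $Y$ is
normal and countably paracompact.

Let $(F_i)_{0<i<\cont}$ be a discrete family in $Y$, empty members
being allowed. Taking closures in $X$, put
$$O_i=X\setminus\overline{\textstyle\bigcup\{F_j\mid 0<j<\cont,\ j\ne i\}},
\qquad i<\cont.$$
This is a task of kind (II) which covers $Y$, and a point of $F_i$
belongs to $O_j$ only for $j=i$. The task is in $\CT$ if $Y=X$ or if
$\CT$ contains all tasks. In either case there is an active $\xi$ with
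\begin{equation}\label{f:sep}
F_i\subset h_\xi^{-1}(i)\quad\text{for all }0<i<\cont,
\end{equation}
so the family is separated by disjoint open sets. Finally, for a task
$\CO^\xi$ of kind (III) we have $A=\bigcap_{i<\omega}P^\xi_i$.
\end{proof}

Let $M$ be a model and $\xi\le\lambda$. A point $x$ is
\emph{$M$-generic below $\xi$} if $S_x\cap M=\emptyset$ and
$h_\eta(x)\in M$ for every $\eta\in M\cap\xi$ for which $h_\eta(x)$ is
defined. For $\xi=\lambda$ we simply say \emph{$M$-generic}.

\begin{lem}\label{l:generic}
If there is an $M$-generic point for some model $M$, then the cover
$\{U_\gamma\mid\gamma\in X\}$ has no $\sigma$-discrete refinement. In
particular, $X$ is not paracompact.
\end{lem}
\begin{proof}
Let $x$ be $M$-generic. If such a refinement exists, then there is one
in $M$. So $M$ contains a discrete family $(F_i)_{0<i<\cont}$, each
member of which lies in some $U_\gamma$, such that $x\in F_i$ for some
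$i$. By elementarity, (\ref{f:sep}) holds for some $\xi\in M$. Then
$i=h_\xi(x)\in M$, whence $F_i\in M$ and $F_i\subset U_\gamma$ for some
$\gamma\in M$. This gives $\gamma\in S_x\cap M$, which is impossible.
\end{proof}

A \emph{code} is a triple $b=(F,H,r)$, where $F$ and $H$ are finite
subsets of $X$ and $r$ is a function from a finite set of active
ordinals to $\cont$. It is \emph{below $\xi$} if $\dom r\subset\xi$. Put
$$N(b)=\{x\in X\setminus H\mid F\subset S_x\text{ and }
x\in P^\eta_{r(\eta)}\text{ for all }\eta\in\dom r\}.$$
The code is \emph{complete} if $N(F,H,r|\eta)\subset O^\eta_{r(\eta)}$
for every $\eta\in\dom r$.

Suppose that $N(b)\cap N(b')\ne\emptyset$. The \emph{join} of $b$ and
$b'$ is $b''=(F\cup F',H\cup H',r'')$, where
$\dom r''=\dom r\cup\dom r'$ and $r''(\eta)$ is the largest of those
values $r(\eta)$, $r'(\eta)$ that are defined. For fixed $\eta$ the sets
$P^\eta_i$ are either pairwise disjoint or decreasing. Therefore
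$N(b'')=N(b)\cap N(b')$, and the same holds after restricting the three
codes to any $\eta$. It follows that a join of complete codes is
complete, and that the sets $N(b)$ with $b$ below $\xi$ form a base of
$\tau_\xi$.

\begin{lem}\label{l:complete}
Let $W\in\tau_\xi$, let $b_0=(F_0,H_0,r_0)$ be a code below $\xi$, and
let $x\in W\cap N(b_0)$. There is a complete code $b=(F,H,r)$ below
$\xi$ such that $x\in N(b)\subset W$, $F_0\subset F$ and
$\dom r_0\subset\dom r$.
\end{lem}
\begin{proof}
We use induction on $\xi$. Passing to a join, we may assume that
$N(b_0)\subset W$. For $\eta\in\dom r_0$ we have
$x\in O^\eta_{r_0(\eta)}\in\tau_\eta$, so there is a complete code
$b_\eta$ below $\eta$ with $x\in N(b_\eta)\subset O^\eta_{r_0(\eta)}$.
It stays complete when the pair $(\eta,r_0(\eta))$ is added to its
third component. Take the join of the resulting codes and
$(F_0,H_0,\emptyset)$.
\end{proof}

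\begin{lem}\label{l:follow}
Let $b=(F,H,r)$ be complete, $x\notin H$ and $F\subset S_x$. Suppose
that for each $\eta\in\dom r$ either $x\in P^\eta_{r(\eta)}$ or
$g_x(\eta)=r(\eta)$. Then $x\in N(b)$.
\end{lem}
\begin{proof}
Otherwise take the least $\eta\in\dom r$ with
$x\notin P^\eta_{r(\eta)}$. Then
$x\in N(F,H,r|\eta)\subset O^\eta_{r(\eta)}$ and $g_x(\eta)=r(\eta)$,
contrary to (\ref{f:obey}).
\end{proof}

\section{A perfectly normal example}

We first recall a well-known tree (see \cite{T}). Its only purpose is
to make the example suitable for Theorem \ref{t:sel}. Fix a stationary
set $E\subset\omega_1$ with stationary complement. Let $T$ consist of
all closed bounded subsets of $\omega_1$ contained in $E$, ordered by
end-extension. Then $|T|\le\cont$. Every chain in $T$ is countable,
since $E$ contains no closed unbounded set. A subset of $T$ is
\emph{dense} if it contains an extension of each element of $T$.

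Let $M$ be a model with $\delta=M\cap\omega_1\in E$; such models exist
because $E$ is stationary. Choose an increasing sequence $(t_n)$ in
$T\cap M$ which meets every dense set belonging to $M$. Then
$t^*=\bigcup_nt_n\cup\{\delta\}$ is an element of $T\setminus M$, and
\begin{equation}\label{f:tree}
\text{every dense }\Delta\subset T\text{ with }\Delta\in M
\text{ has an element }u\in M\text{ with }u<t^*.
\end{equation}

\begin{thm}\label{t:perfect}
There is a nonparacompact $T_1$-space $X$ of cardinality $\cont$ which
is hereditarily collectionwise normal and hereditarily meta-Lindel\"of,
and in which every subset is a $G_\delta$-set. In particular, $X$ is
perfectly normal and countably paracompact.
\end{thm}
\begin{proof}
Fix $\pi\colon X\to T$ with all fibers of cardinality $\cont$, and
partially order $X$ by letting $x\prec y$ if $\pi(x)<\pi(y)$. Chains in
$X$ are understood with respect to $\prec$; they are countable. Let
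$\CS_t$ be the family of chains $S$ such that $\pi(\gamma)>t$ for all
$\gamma\in S$. Take $S_x$ and $g_x$ from Lemma \ref{l:data}, and note
that each $S_x$ is a chain. Carry out the construction of Section
\ref{s:tasks} with the set of all tasks. Choose $M$ and $t^*$ as above.
By Proposition \ref{p:basic} and Lemma \ref{l:generic}, it suffices to
find an $M$-generic point.

Consider pairs $(\rho,D)$ of the following form: $\rho$ is a finite
function, and $D$ is a set of pairs $(b,j)$, where $j<\cont$ and
$b=(F,H,r)$ is a complete code such that $F$ is a chain and
$r\supset\rho$. The \emph{remainder} of $(b,j)\in D$ is the finite set
$$F\cup(\dom r\setminus\dom\rho)\cup\{j\}\subset\lambda.$$
Call $u\in T$ \emph{rich} for $(\rho,D)$ if for every countable
$Z\subset\lambda$ there is $(b,j)\in D$ whose remainder misses $Z$ and
such that $\pi(\gamma)>u$ for all $\gamma\in F$. Call $(\rho,D)$ a
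\emph{pattern} if it belongs to $M$ and every $u\ge t^*$ is rich for
it. For example, $\rho=\emptyset$ and
$D=\{(\emptyset,\emptyset,\emptyset)\}\times\cont$ form a pattern.

List the patterns as $(\rho_n,D_n)$, $n<\omega$, each at least twice.
By recursion choose $(b_n,j_n)\in D_n$, $b_n=(F_n,H_n,r_n)$, so that
the remainders are disjoint from $M$ and from each other, and so that
$\pi(F_n)$ lies strictly above the largest element of the finite chain
$\{t^*\}\cup\pi(F_0\cup\dots\cup F_{n-1})$. Then
$S=\bigcup_nF_n\in\CS_{t^*}$. Let $g$ be equal to $0$ on $M\cap\lambda$
and to $r_n$ on $\dom r_n\setminus\dom\rho_n$, for every $n$. By Lemma
\ref{l:data} there is a point $x\notin M\cup\bigcup_nH_n$ with
$$\pi(x)=t^*,\qquad S_x=S\cup\{x\},\qquad g_x\supset g.$$
We have $S_x\cap M=\emptyset$.

Suppose that $x$ is not $M$-generic, and let $\xi$ be the least ordinal
in $M$ for which $i=h_\xi(x)$ is defined and does not belong to $M$.
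Since $\omega\subset M$, the task $\CO^\xi$ is of kind (II). Since
$g_x(\xi)=0$, we have $x\notin O^\xi_0$. By Lemma \ref{l:complete}
there is a complete code $b=(F,H,r)$ below $\xi$ with
$x\in N(b)\subset O^\xi_i$. Put $\rho=r|M$. Each value $\rho(\eta)$ is
either an integer or equal to $h_\eta(x)$, so it belongs to $M$ by the
minimality of $\xi$. Hence $\rho\in M$. Let $D$ be the set of all pairs
$(b',j)$ such that $b'=(F',H',r')$ is complete, $F'$ is a chain,
$r'\supset\rho$ and $N(b')\subset O^\xi_j$. Then $D\in M$ and
$(b,i)\in D$.

\smallskip
{\bf Claim.} The pair $(\rho,D)$ is a pattern.

\smallskip
The remainder of $(b,i)$ misses $M$, and $\pi(\gamma)\ge t^*$ for
$\gamma\in F$, because $F\subset S_x$. Thus, for $u\in M$ with $u<t^*$,
the pair $(b,i)$ verifies the condition of richness for every countable
$Z\in M$. By elementarity every such $u$ is rich. Let $\Delta$ consist
of those $u\in T$ which either are not rich or have only rich
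extensions. This set is dense and belongs to $M$. The element $u$
provided by (\ref{f:tree}) is rich, so all its extensions are rich.
This proves the claim.

\smallskip
Thus $(\rho,D)=(\rho_n,D_n)=(\rho_m,D_m)$ for some $n\ne m$. We have
$x\in P^\eta_{\rho(\eta)}$ for $\eta\in\dom\rho$, and $g_x$ agrees with
$r_n$ and $r_m$ on the rest of their domains. Lemma \ref{l:follow} and
the inequality $j_n\ne j_m$ give
$$x\in N(b_n)\cap N(b_m)\subset O^\xi_{j_n}\cap O^\xi_{j_m}
\subset O^\xi_0,$$
a contradiction.
\end{proof}

Shishkov \cite{Sh} proved that every lower semicontinuous map from a
countably paracompact, collectionwise normal space to the nonempty
closed convex subsets of a Hilbert space has a continuous selection. If
the domain is also hereditarily collectionwise normal, the range may be
any reflexive space (see \cite{RS}). Reflexive spaces are \emph{weakly
Lindel\"of determined}, that is, they have a linearly dense subset on
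which each continuous functional has countable support. We show that
the selection theorem fails for this larger class. The Banach space
used below is of the type studied by Argyros and Mercourakis \cite{AM}.
A \emph{Corson compactum} is a space homeomorphic to a compact set of
countably supported points in a power of $\mathbb R$.

\begin{thm}\label{t:sel}
Let $X$ be the space constructed in Theorem \ref{t:perfect}.
\begin{enumerate}
\item There is a Corson compactum $K$ such that $X\times K$ is not
normal.
\item There are a weakly Lindel\"of determined Banach space $Y$ and a
lower semicontinuous map $\Phi$ from $X$ to the nonempty closed bounded
convex subsets of $Y$ which has no continuous selection.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The set $K\subset\{0,1\}^X$ of all chains is closed, so it is a
Corson compactum. Since the sets $U_\gamma$ are open, the set
$A=\{(x,c)\mid S_x\subset c\}$ is closed in $X\times K$. It misses
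$X\times\{\emptyset\}$. If the product is normal, there is a continuous
real function $f$ equal to $1$ on $A$ and to $0$ on
$X\times\{\emptyset\}$. The map $x\mapsto f(x,\cdot)$ from $X$ to the
Banach space $C(K)$ is continuous. Hence $X$ has a $\sigma$-discrete
cover $\CV$ by nonempty sets whose images have diameter less than
$1/2$.

For $V\in\CV$ choose $x_V\in V$ and a finite set $F_V\subset X$ such
that $f(x_V,c)<1/2$ whenever $c\cap F_V=\emptyset$. If $x\in V$, then
$f(x,S_x)=1$, so $f(x_V,S_x)>1/2$ and $S_x$ meets $F_V$. Therefore the
sets $V\cap U_\gamma$, where $V\in\CV$ and $\gamma\in F_V$, form a
$\sigma$-discrete refinement of $\{U_\gamma\mid\gamma\in X\}$. This
contradicts Lemma \ref{l:generic}.

(2) Let $Y$ be the completion of the space of finitely supported real
functions on $X$ in the norm
$$\|y\|=\sup_{c\in K}\sum_{\gamma\in c}|y(\gamma)|,$$
and let $e_\gamma$ be the unit vectors. The coordinate functionals
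$y\mapsto y(\gamma)$ extend continuously to $Y$. Suppose that
$y^*\in Y^*$ and $|y^*(e_\gamma)|>\varepsilon>0$ for uncountably many
$\gamma$. By the Dushnik--Miller relation
$\omega_1\to(\omega_1,\omega)^2$, infinitely many of these $\gamma$ are
pairwise incomparable. A sum of $n$ of the corresponding vectors, taken
with any signs, has norm $1$. So $\|y^*\|\ge n\varepsilon$ for all $n$,
which is absurd. Thus $Y$ is weakly Lindel\"of determined.

Let $\Phi(x)$ be the closed convex hull of
$\{e_\gamma\mid\gamma\in S_x\}$. An open set meeting $\Phi(x)$ contains
a convex combination supported by a finite $F\subset S_x$, so it meets
$\Phi(x')$ for all $x'\in\bigcap_{\gamma\in F}U_\gamma$. Hence $\Phi$
is lower semicontinuous. On vectors supported by the chain $S_x$ the
norm is that of $\ell_1$. Consequently, the coordinates of any
$y\in\Phi(x)$ vanish outside $S_x$ and have sum $1$. The open sets
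$\{y\mid y(\gamma)>0\}$ therefore cover the metric space
$\bigcup_x\Phi(x)$. A continuous selection would pull back a
$\sigma$-discrete refinement of this cover to a $\sigma$-discrete
refinement of $\{U_\gamma\mid\gamma\in X\}$, again contradicting Lemma
\ref{l:generic}.
\end{proof}

\section{A countable union of discrete subspaces}

A family $\CV$ is \emph{weakly $\sigma$-point-finite} if it has
subfamilies $\CV_n$, $n<\omega$, with the following property: for every
point $x$ and every $V\in\CV$ there is $n$ such that $V\in\CV_n$ and
$x$ lies in only finitely many members of $\CV_n$. A space is
\emph{weakly $\sigma$-metacompact} if each open cover has a weakly
$\sigma$-point-finite open refinement (see \cite{G}). Such spaces are
both meta-Lindel\"of and weakly $\theta$-refinable.

Fix a free ultrafilter $p$ on $\omega$ and a map $\pi\colon X\to p$
with all fibers of cardinality $\cont$. Call a countable set
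$S\subset X$ \emph{admissible} if
$$a(S)=\{n<\omega\mid n\in\pi(\gamma)\text{ for only finitely many }
\gamma\in S\}\in p.$$
Apply Lemma \ref{l:data}, taking for every $\CS_t$ the family of all
admissible sets. Each $S_x$ is then admissible. In this section $X$ is
the space obtained when $\CT$ consists only of the tasks of kind (I)
and the tasks of kind (II) that cover $X$. In particular,
$x\in N(F,H,r)$ implies $r(\eta)=h_\eta(x)$ for all $\eta\in\dom r$.

For $x\in X$, $D\subset X$ and finite $I\subset\omega$, put
$$C_x=\omega\setminus\bigcup_{\gamma\in S_x}\pi(\gamma),\qquad
D\langle I\rangle=\{x\in D\mid I\subset C_x\}.$$
A \emph{ladder} is a sequence $(I_k)_{k<\omega}$ of finite sets
$I_k\subset[k,\omega)$. Subsequences of ladders are ladders. A set
$C\subset\omega$ is \emph{$M$-thick} if it contains a term of every
ladder belonging to the model $M$. By considering tails, we see that it
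then contains $I_k$ for infinitely many $k$.

For $\xi\le\lambda$, the \emph{$\xi$-null} subsets of $X$ are generated
by the following rules:
\begin{enumerate}
\item[(N1)] every subset of a set $U_\gamma$ is $\xi$-null;
\item[(N2)] $D$ is $\xi$-null if there is a ladder with
$D\langle I_k\rangle=\emptyset$ for all $k$;
\item[(N3)] a countable union of $\xi$-null sets is $\xi$-null;
\item[(N4)] $D$ is $\xi$-null if, for some active $\eta<\xi$, we have
$D\subset\dom h_\eta$ and all the sets $D\cap P^\eta_i$ are $\xi$-null.
\end{enumerate}
The \emph{rank} of a $\xi$-null set is the first stage at which it
appears in the transfinite iteration of these rules. By induction on
the rank, subsets of $\xi$-null sets are $\xi$-null. The remaining sets
are called \emph{$\xi$-positive}.

Every $\xi$-positive set $D$ has a \emph{threshold}, that is, a number
$k$ such that $D\langle[k,l)\rangle$ is $\xi$-positive for all $l>k$.
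Indeed, otherwise there is a ladder $(I_k)$ with all
$D\langle I_k\rangle$ $\xi$-null, and $D$ is $\xi$-null by (N2) and
(N3). Any number larger than a threshold is a threshold.

\begin{lem}\label{l:positive}
Let $M$ be a model containing $\xi$. If $x$ is $M$-generic below $\xi$
and $C_x$ is $M$-thick, then every set $D\subset X$ with $x\in D\in M$
is $\xi$-positive.
\end{lem}
\begin{proof}
Otherwise take a $\xi$-null $D\in M$ of least rank which contains $x$.
By elementarity, the rule which produces $D$ from sets of smaller rank
has witnesses in $M$. Rule (N1) is excluded because
$S_x\cap M=\emptyset$, and (N2) because $C_x$ is $M$-thick. In the case
of (N3), one of the summands contains $x$ and belongs to $M$. In the
case of (N4) we have $\eta\in M$, so $i=h_\eta(x)\in M$ and
$x\in D\cap P^\eta_i\in M$. Both cases contradict the choice of $D$.
\end{proof}

\begin{lem}\label{l:root}
Let $D$ be $\xi$-positive and let $\rho$ be a finite function. For each
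$x\in D$ let $b_x=(F_x,H_x,r_x)$ be a code below $\xi$ with
$x\in N(b_x)$ and $\rho\subset r_x$. There are $\rho'\supset\rho$ and a
$\xi$-positive $D'\subset D$ such that $\rho'\subset r_x$ for all
$x\in D'$, and the set $\{x\in D'\mid\eta\in\dom r_x\}$ is $\xi$-null
for every $\eta\notin\dom\rho'$.
\end{lem}
\begin{proof}
By (N3) we may assume that all $r_x$ have the same cardinality. Take a
maximal $\rho'\supset\rho$ for which
$D'=\{x\in D\mid\rho'\subset r_x\}$ is $\xi$-positive. Let
$\eta\notin\dom\rho'$. If the set $\{x\in D'\mid\eta\in\dom r_x\}$ is
nonempty, then $\eta<\xi$ is active and the set lies in $\dom h_\eta$.
Its intersection with $P^\eta_i$ is
$\{x\in D\mid\rho'\cup\{(\eta,i)\}\subset r_x\}$, which is $\xi$-null by
maximality. Apply (N4).
\end{proof}

For a function $\rho$ from a finite set of active ordinals to $\cont$
and a finite $K\subset\omega$, put
$$B(\rho,K)=\{x\in X\mid K\subset C_x\text{ and }
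h_\eta(x)=\rho(\eta)\text{ for all }\eta\in\dom\rho\}.$$
The following statement is modeled on the inductive hypothesis in
Shelah's proof of the preservation of properness.

\begin{prop}\label{p:main}
Let $\zeta<\xi\le\lambda$ and $\dom\rho\subset\zeta$, and let
$B(\rho,K)$ be $\zeta$-positive. For every model $M$ containing $\xi$
and $\rho$ there is $x\in B(\rho,K)$ such that $x$ is $M$-generic below
$\xi$ and $C_x$ is $M$-thick. Consequently, $B(\rho,K)$ is
$\xi$-positive.
\end{prop}
\begin{proof}
The last assertion follows from the first by Lemma \ref{l:positive}. We
use induction on $\xi$. Call a pair $(\rho',K')$ \emph{good} if, for
some $\zeta'<\xi$, we have $\dom\rho'\subset\zeta'$ and $B(\rho',K')$
is $\zeta'$-positive. By the inductive hypothesis, $\zeta'$ may be
replaced with any larger ordinal below $\xi$.

Enumerate the ladders in $M$ in a sequence. Let
$\CO_n=(O_{n,i})_{i<\cont}$, $n<\omega$, be a list, possibly with
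repetitions, consisting of the task $(X,\emptyset,\emptyset,\dots)$ and
all tasks $\CO^\eta$ of kind (II) with $\eta\in M\cap\xi$ active. Each
$\CO_n$ belongs to $M$ and covers $X$.

\smallskip
\emph{Step 1.} Starting with $(\rho_0,K_0)=(\rho,K)$, we construct an
increasing sequence of good pairs $(\rho_n,K_n)\in M$.

Given $(\rho_n,K_n)$, take $\zeta_n<\xi$ such that
$\dom\rho_n\subset\zeta_n$, the set $B(\rho_n,K_n)$ is
$\zeta_n$-positive, and all $O_{n,i}$ belong to $\tau_{\zeta_n}$. For
each $y\in B(\rho_n,K_n)$ choose an index $i_n(y)$ and a complete code
$b_{n,y}=(F_{n,y},H_{n,y},r_{n,y})$ below $\zeta_n$ with
$$y\in N(b_{n,y})\subset O_{n,i_n(y)},\qquad y\in F_{n,y},\qquad
\rho_n\subset r_{n,y}.$$
This is possible by Lemma \ref{l:complete}, applied to the code
$(\{y\},\emptyset,\rho_n)$. If some fiber of the function $i_n$ is
$\zeta_n$-positive, apply Lemma \ref{l:root} to that fiber; otherwise
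apply it to $B(\rho_n,K_n)$. We obtain $\rho_{n+1}\supset\rho_n$ and a
$\zeta_n$-positive set $D_n\subset B(\rho_{n+1},K_n)$ such that
\begin{enumerate}
\item[(a)] $\rho_{n+1}\subset r_{n,y}$ for $y\in D_n$, and
$\{y\in D_n\mid\eta\in\dom r_{n,y}\}$ is $\zeta_n$-null for
$\eta\notin\dom\rho_{n+1}$;
\item[(b)] either $i_n$ is constant on $D_n$, or all its fibers are
$\zeta_n$-null.
\end{enumerate}
By elementarity we can take $\zeta_n$, $\rho_{n+1}$, $D_n$ and the
functions $i_n$ and $y\mapsto b_{n,y}$ in $M$.

Choose a threshold $k_n$ of the $\zeta_n$-positive set $D_n$, with
$k_n>l_{n-1}$ if $n>0$. Then choose any $l_n>k_n$ so large that
$[k_n,l_n)$ contains a term of the $n$-th ladder, and put
$K_{n+1}=K_n\cup[k_n,l_n)$. The pair $(\rho_{n+1},K_{n+1})$ is good,
since $\dom\rho_{n+1}\subset\zeta_n$ and $B(\rho_{n+1},K_{n+1})$
contains $D_n\langle[k_n,l_n)\rangle$.

The set $a=\bigcup_nK_n$ is $M$-thick. As
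$a\setminus K_n\subset[k_n,\omega)$ and $K_n\subset C_y$ for
$y\in D_n$, we also have
\begin{enumerate}
\item[(c)] $D_n\langle I\rangle$ is $\zeta_n$-positive for every finite
$I\subset a$.
\end{enumerate}

We can arrange that $a\in p$, by the usual argument of playing two
games against each other. Run the construction twice, marking the
second run by primes. Having found $k_n$ and $k'_n$, choose
$l_n\ge k'_n$, find $k_{n+1}$, choose $l'_n\ge k_{n+1}$, and find
$k'_{n+1}$. Then $[k_n,k_{n+1})\subset a\cup a'$ for all $n$. So one of
$a$, $a'$ belongs to $p$, and we keep that run.

\smallskip
\emph{Step 2.} We choose points $y_m$ and finite sets $J_m\subset a$ by
recursion on $m<\omega$, keeping the sets
$$A_m=a\cap\bigcap_{m'<m}C_{y_{m'}}$$
$M$-thick; here $A_0=a$. At stage $m$, write $n=\lfloor m/2\rfloor$.
Let $J_m$ be a term of the $m$-th ladder contained in $A_m$. We take
$$y_m\in D_n\langle K\cup(a\cap m)\cup J_0\cup\dots\cup J_m\rangle,$$
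write $b_m=(F_m,H_m,r_m)$ for $b_{n,y_m}$, and require that
\begin{enumerate}
\item[(i)] $S_{y_m}\cap M=\emptyset$;
\item[(ii)] $A_m\cap C_{y_m}$ be $M$-thick;
\item[(iii)] $\dom r_m\setminus\dom\rho_{n+1}$ be disjoint from
$M\cup\bigcup_{m'<m}\dom r_{m'}$;
\item[(iv)] $i_n(y_m)\ne i_n(y_{m-1})$, if $m$ is odd and $i_n$ is not
constant on $D_n$.
\end{enumerate}
By (c), the candidates for $y_m$ form a $\zeta_n$-positive set. Each
requirement removes only a countable union of $\zeta_n$-null sets. For
(i), (iii) and (iv) this follows from (N1), (a) and (b), respectively.
For (ii), the terms of a ladder from $M$ which lie in $A_m$ form a
ladder, and by (N2) the points $y$ such that $C_y$ contains none of
them form a $\zeta_n$-null set. Thus $y_m$ exists.

\smallskip
\emph{Step 3.} Put $S=\bigcup_mF_m$, and recall that
$F_m\subset S_{y_m}$. If $j\in a$ and $m>j$, then $j\in C_{y_m}$, so
$j\notin\pi(\gamma)$ for all $\gamma\in F_m$. Hence $a\subset a(S)$,
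and $S$ is admissible.

By (iii), $r_m|M=\rho_{\lfloor m/2\rfloor+1}$, and outside $M$ the
domains of the functions $r_m$ are pairwise disjoint. So
$\bigcup_mr_m$ is a function. Extend it by $0$ to the rest of
$M\cap\lambda$ and call the result $g$. Then $g(\eta)\in M$ for all
$\eta\in M\cap\lambda$. By Lemma \ref{l:data} there is
$x\notin M\cup\bigcup_mH_m$ with
$$\pi(x)=\pi(y_0),\qquad S_x=S\cup\{x\},\qquad g_x\supset g.$$
Since $y_0\in S$, we have
$$C_x\supset\bigcap_mC_{y_m}\supset K\cup\bigcup_mJ_m,$$
so $C_x$ is $M$-thick. By Lemma \ref{l:follow}, $x\in N(b_m)$ for every
$m$. As $\rho\subset r_0$, it follows that $x\in B(\rho,K)$. By (i),
$S_x\cap M=\emptyset$.

Finally, let $\eta\in M\cap\xi$ be such that $h_\eta(x)$ is defined. If
$\CO^\eta$ is of kind (I), then $h_\eta(x)\in\omega\subset M$.
Otherwise $\CO^\eta=\CO_n$ for some $n$. If $x\in O_{n,0}$, then
$h_\eta(x)\in\{0,g(\eta)\}\subset M$. If $x\notin O_{n,0}$, then
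$x\in O_{n,i}$ for just one $i$, and therefore
$$h_\eta(x)=i_n(y_{2n})=i_n(y_{2n+1}).$$
By (iv), $i_n$ is constant on $D_n$. Its value there belongs to $M$,
because $i_n,D_n\in M$. Thus $x$ is $M$-generic below $\xi$.
\end{proof}

\begin{thm}\label{t:discrete}
There is a nonparacompact, collectionwise normal $T_1$-space of
cardinality $\cont$ which is a countable union of discrete subspaces,
and all of whose subspaces are normal, countably paracompact and weakly
$\sigma$-metacompact.
\end{thm}
\begin{proof}
We check the properties of $X$ not covered by Proposition
\ref{p:basic}. Put $\Gamma_n=\{\gamma\mid n\in\pi(\gamma)\}$. For any
$x,y\in X$ the sets $\pi(y)$ and $a(S_x)$ belong to $p$, so they have a
common element $n$. For this $n$,
\begin{equation}\label{f:weak}
y\in\Gamma_n\quad\text{and}\quad S_x\cap\Gamma_n\text{ is finite.}
\end{equation}
Let $Y\subset X$, and let $\{W_y\cap U_y\mid y\in Y\}$ be the
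refinement of an open cover of $Y$ used in Proposition \ref{p:basic}.
By (\ref{f:weak}), the subfamilies
$\{W_y\cap U_y\mid y\in Y\cap\Gamma_n\}$ show that it is weakly
$\sigma$-point-finite.

Let $\mathcal Q$ be a countable base of an auxiliary separable
metrizable topology on the set $X$. By (\ref{f:weak}) with $y=x$, the
countably many sets
$$L_{n,Q}=\{x\in X\mid S_x\cap\Gamma_n\cap Q=\{x\}\},\qquad
n<\omega,\ Q\in\mathcal Q,$$
cover $X$. If $x,y\in L_{n,Q}$ and $y\in U_x$, then
$x\in S_y\cap\Gamma_n\cap Q=\{y\}$. So each $L_{n,Q}$ is a discrete
subspace of $X$.

Let $M$ be a model. Choosing two terms of each ladder in $M$, so that
all the chosen terms are pairwise disjoint, we get two disjoint
$M$-thick sets. One of them, say $C$, is not in $p$. By Lemma
\ref{l:data} there is $x\notin M$ with $\pi(x)=\omega\setminus C$ and
$S_x=\{x\}$. This point is $M$-generic below $0$, and $C_x=C$. By Lemma
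\ref{l:positive}, the set $X=B(\emptyset,\emptyset)$ is $0$-positive.
Proposition \ref{p:main}, with $\zeta=0$ and $\xi=\lambda$, now yields
an $M$-generic point. By Lemma \ref{l:generic}, $X$ is not paracompact.
\end{proof}

\section{Remarks and open problems}

No single space has the properties of both examples. A hereditarily
collectionwise normal space which is a countable union of discrete
subspaces is screenable, that is, its open covers have
$\sigma$-disjoint open refinements. By Nagami's theorem \cite{Na}, a
normal, countably paracompact, screenable space is paracompact. Nor can
the word ``weakly'' be dropped from Theorem \ref{t:discrete}: in a
countably paracompact space every $\sigma$-point-finite open cover has
a point-finite open refinement, and the Michael--Nagami theorem
applies.

\begin{problem}
Is there, in ZFC, a first countable, collectionwise normal, countably
paracompact, meta-Lindel\"of space which is not paracompact?
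\end{problem}

Our construction adds neighborhoods at $2^{\cont}$ stages and gives no
useful bound on the character.

\begin{problem}
Is the product of a countably paracompact, collectionwise normal space
and a Gul'ko compactum always normal?
\end{problem}

Gul'ko compacta are the compact spaces having a weakly
$\sigma$-point-finite $T_0$-separating family of cozero sets (see
\cite{G}), so the space of Theorem \ref{t:discrete} is a natural
candidate for a counterexample. The proof of Theorem \ref{t:sel} does
not carry over to it, since there the sets $S_x$ are dense in
$\{0,1\}^X$.

\end{document}
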